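\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\cP}{\mathcal P}
\newcommand{\won}{\mathbf 1}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\title[Autoregressive processes with arbitrary innovations]{Recurrence and transience of contractive autoregressive processes with arbitrary innovations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for the recurrence of nonnegative contractive autoregressive processes with random coefficient matrices, of their max-analogues, and of subcritical multitype branching processes in random environment with immigration. The innovations have an arbitrary law and may depend on the coefficients, which need not be bounded. The condition involves a level-dependent Cram\'er root. Zerner's criterion, which uses only the Lyapunov exponent, turns out to be false without its regularity assumption, and we find the sharp tail condition under which it holds. In dimension one we also settle the critical range of tails for independent coefficients whose logarithm is merely integrable.
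\end{abstract}
\maketitle

\section{Introduction}
A contractive linear recursion can be driven to infinity by noise that has no logarithmic moment. Whether this happens is a delicate question already for the scalar chain
\[X_n=A_nX_{n-1}+Y_n,\qquad (A_n,Y_n)_{n\ge1}\text{ i.i.d.},\quad A_n>0,\quad Y_n\ge0,\quad \la:=-E[\ln A_1]>0.\]
Zerner \cite{Zer18} answered it for bounded $\ln A_1$ under a regularity condition on the tail of $Y_1$. In this article we remove that condition. We show that $X$ is
\begin{equation}\label{scalar}
\text{recurrent\quad iff}\quad\sum_{n\ge x_0}\prod_{m=x_0}^ne^{-\theta(m)}=\infty,\qquad\text{where}\quad E\big[A_1^{-\theta(x)};\,Y_1\le e^x\big]=1
\end{equation}
and $x_0$ is any large integer. Here $Y_1$ is any unbounded nonnegative random variable, possibly dependent on $A_1$. We assume only that $E[|\ln A_1|]<\infty$ and $E[A_1^{-\eps}]<\infty$ for some $\eps>0$. For independent $A_1$ and $Y_1$ this says no more than that $\la$ is finite and that the equation in (\ref{scalar}) can be solved. Theorem \ref{main} gives the result in all dimensions and for several related chains, which we now describe along with earlier work.

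{\bf Autoregressive processes.} Let $(A_n,Y_n)_{n\ge1}$ be i.i.d.\ with values in $[0,\infty)^{d\times d}\times[0,\infty)^d$, where $Y_1$ is unbounded. Set $X_0:=0$, $X_n:=A_nX_{n-1}+Y_n$ and
\[\Pi_n:=A_1\cdots A_n,\qquad S_n:=-\ln\|\Pi_n\|,\qquad \la:=\lim_{n\to\infty}S_n/n,\qquad W_n:=\ln\|Y_n\|.\]
We always assume $\la>0$. Let $F$ be the distribution function of $W_1$ and $\bar F:=1-F$.

For $d=1$, positive recurrence was characterized by Goldie and Maller \cite{GM00}. Alsmeyer, Buraczewski and Iksanov \cite[Theorem 3.1]{ABI17} showed for $d=1$ that $X$ is
\begin{equation}\label{abi}
\text{recurrent if }\ \limsup_{x\to\infty}x\bar F(x)<\la,\qquad\text{transient if }\ \liminf_{x\to\infty}x\bar F(x)>\la .
\end{equation}
For constant coefficients this goes back to Kellerer \cite{Kel92}; see also \cite{ZG04}, and \cite{DHKW22} for recurrence times. The case $\la=0$ is treated for instance in \cite{AI23,ABP24}.

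The finest criterion known to us is Zerner's \cite[Theorem 5]{Zer18}. (We quote the arXiv version.) He assumes that $A_1$ is bounded, that the entries of some $\Pi_K$ are a.s.\ bounded away from $0$, and that
\begin{equation}\tag{REG}
\lim_{x\to\infty}x^\beta\bar F(x)=0\ \text{ for some }\beta>2/3\qquad\text{or}\qquad\liminf_{x\to\infty}x\bar F(x)>\la.
\end{equation}
Then $X$ is recurrent iff, for some and then every $y$ with $F(y)>0$,
\begin{equation}\tag{RR}
\sum_{n\ge0}\prod_{m=0}^nF(y+m\la)=\infty.
\end{equation}
For constant coefficients he does not need (REG), so one might expect (REG) to be superfluous. It is not. Consider scalar bounded nonconstant $\ln A_1$, independent of $Y_1$. Then (RR) is the correct criterion if $\int^\infty\bar F^2<\infty$, and this integral condition is sharp (Corollary \ref{when} and Theorem \ref{sharp}). In fact, the set of innovation laws for which $X$ is recurrent determines the law of $A_1$. So the criterion (\ref{scalar}) has to involve the whole of that law.

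If $A_1^{-1}$ has no positive moment, then a single very small coefficient can cause recurrence. Theorem \ref{heavy} covers this effect. For $d=1$ and independent $A_1,Y_1$ it closes the gap in (\ref{abi}) whenever $x\bar F(x)$ is bounded and $\ln A_1$ is integrable. We have no criterion when both the moment condition of Theorem \ref{main} and the hypotheses of Theorem \ref{heavy} fail.

{\bf Branching processes with immigration.} If the $A_n$ are the mean matrices of a multitype branching process $Z$ in random environment and $\lfloor Y_n\rfloor$ individuals immigrate at time $n$, then $X$ dominates the quenched mean of $Z$. For one type, see Pakes \cite{Pak79} for constant environments and Bauernschubert \cite{Bau13} for the analogue of (\ref{abi}). Zerner's theorem covers $Z$ if the offspring covariances are bounded. We need only a small moment of a conditional $(1+r)$-th moment. (In a constant environment \cite[Theorem 3]{Zer18} requires still less, namely an $x\ln x$ condition.)

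{\bf Max-autoregressive and random exchange processes.} Set $M_0:=0$ and $M_n:=\max\{A_nM_{n-1},Y_n\}$, coordinatewise. For $d=1$, $R:=\ln M$ is the general random exchange process $R_n=\max\{R_{n-1}-T_n,W_n\}$ with $T_n=-\ln A_n$. For constant $T_n$ the criterion (RR) is due to Kesten, in the appendix to \cite{Lam70}, and Kellerer \cite{Kel06}.

This process suggests (\ref{scalar}). After time reversal, $P[R_n\le x]$ is the probability that the random walk $x+S_i$ survives $n$ steps, if it is killed as soon as $W_{i+1}$ exceeds its position. So recurrence means that the expected lifetime is infinite. If the killing level were frozen at $x$, then $y\mapsto e^{\theta(x)y}$ would be harmonic. One therefore expects the walk to reach level $x$ with probability of order $\exp(-\int^x\theta)$. Our proof rests on the fact that the errors caused by unfreezing telescope, because $\theta$ is monotone. Level-dependent exponential changes of measure were used by Denisov, Korshunov and Wachtel \cite{DKW13} for stationary distributions of asymptotically homogeneous chains, and Lemma \ref{life} is in the spirit of their construction of harmonic functions.

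Section \ref{prel} reduces recurrence to a lifetime problem and provides the estimates for it. Section \ref{arb} contains the main theorem and the comparison with (RR). Section \ref{hea} deals with heavy-tailed coefficients. The appendix supplies the facts about products of random matrices that we use.

\section{Preliminaries}\label{prel}
\subsection{Notation}
We write $\|y\|$ for the maximum norm of a column vector, $\|A\|$ for the maximal row sum of a matrix, and $|\cdot|$ for the $\ell_1$-norm. The letters $u,v$ denote row vectors in $(0,\infty)^d$, and $\min u$ is the smallest entry of $u$. Inequalities between vectors hold coordinatewise. Constants $C\in(0,\infty)$ may change from line to line, and $f\asymp g$ means $g/C\le f\le Cg$.

We assume that a.s.\ $A_1$ has no zero row and no zero column. Let $\Ga_n$ be the least number $\ge e$ such that all row and column sums of $A_n$ lie in $[1/\Ga_n,\Ga_n]$. Let $\ga_n$ be the least number $\ge1$ such that all row sums of $A_n$ are at least $1/\ga_n$. For $v$ in $\Delta:=\{v\in(0,\infty)^d:|v|=1\}$ put $v\cdot A:=vA/|vA|$ and $\si(v,A):=-\ln|vA|$. Then
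\begin{equation}\label{basic}
\begin{gathered}
S_n\le\si(v,\Pi_n)\le S_n-\ln\min v,\qquad \min(v\Pi_n)\ge\frac{\min v}{\Ga_1\cdots\Ga_n},\\
-\ln(\Ga_1\cdots\Ga_n)\le\si(v,\Pi_n)\le\ln(\ga_1\cdots\ga_n).
\end{gathered}
\end{equation}

\subsection{Branching processes}
An environment $\Psi_n$ consists of $d$ probability laws on $\N_0^d$. Let $(\Psi_n,Y_n)_{n\ge1}$ be i.i.d.\ and $Z_0:=0$. Given $\Psi$ and $Y$, the individuals of generation $n-1$ reproduce independently, those of type $j$ according to the $j$-th law of $\Psi_n$. Their children and $\lfloor Y_n\rfloor$ immigrants form $Z_n$. Let $\xi_n^j$ denote the offspring vector of one such individual. The $j$-th column of $A_n$ is $E[\xi^j_n\mid\Psi_n]$, so that $E[Z_n\mid\Psi,Y]\le X_n$. Define
\begin{equation}\label{phi}
[\phi_n(u)]_j:=-\ln E\big[\exp(-u\xi_n^j)\mid\Psi_n\big].
\end{equation}
For a random variable $t\ge0$ with $0<E[t]<\infty$ and $0<r\le1$ we shall use the bound
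\begin{equation}\label{lap}
-\ln E[e^{-t}]\ge E\Big[\frac t{1+t}\Big]\ge E\big[t(1+t^r)^{-1/r}\big]\ge E[t]\Big(1+\frac{E[t^{1+r}]}{E[t]}\Big)^{-1/r}.
\end{equation}
The last step is Jensen's inequality for the size-biased law of $t$.

\subsection{Recurrence and transience}
As in \cite{Kel06,Zer18}, a chain $U\in\{X,M,Z\}$ is {\em recurrent} if $\sum_nP[\|U_n\|\le b]=\infty$ for some finite $b$, and {\em transient} otherwise. We label the three cases as follows.
\begin{itemize}
\item[(XR)] $X$ is recurrent.\qquad (MR)\ \ $M$ is recurrent.\qquad (ZR)\ \ $Z$ is recurrent.
\end{itemize}
To each chain we associate
\[H_n^U(u):=E\Big[\prod_{i=1}^n\chi(u_{i-1},Y_i)\Big],\qquad H^U:=\sum_{n\ge0}H^U_n,\qquad u_0:=u,\quad u_i:=\phi_i(u_{i-1}).\]
For $U=X$ we take $\phi_i(u)=uA_i$ and $\chi(u,y)=e^{-uy}$. For $U=M$ we take $\phi_i(u)=uA_i$ and $\chi(u,y)=\won_{uy\le1}$. For $U=Z$ we take (\ref{phi}) and $\chi(u,y)=e^{-u\lfloor y\rfloor}$. In each case $H_n^U(u)$ is nonincreasing in $u$.

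\begin{lemma}\label{dual}
{\rm(a)} If $H^X(u)=\infty$ for some $u$, then {\rm(XR), (MR)} and {\rm(ZR)} hold.

{\rm(b)} If $U\in\{M,Z\}$ and $H^U(u)<\infty$ for vectors $u$ of arbitrarily small norm, then $U$ and $X$ are transient.
\end{lemma}
\begin{proof}
We have $M_n\le X_n$, and $P[|Z_n|\le2db\mid\Psi,Y]\ge1/2$ on $\{\|X_n\|\le b\}$ by Markov's inequality. Hence (XR) implies (MR) and (ZR), as observed in \cite{Zer18}. Reversing the order of the first $n$ steps gives $H^X_n(u)=E[e^{-uX_n}]$ and $H_n^Z(u)=E[e^{-uZ_n}]$. Since $M_n\ge A_n\cdots A_{m+1}Y_m$ for $m\le n$, it also gives $P[\|M_n\|\le1/|u|]\le H_n^M(u)$. This proves (b).

For (a) suppose that $g(b):=\sum_nP[\|X_n\|\le b]$ is finite for all $b$. As $S_n\to\infty$, there are $l$ and $c$ with $p:=P[\|A_l\cdots A_1\|\le1/2,\ \|X_l\|\le c]>0$. By the Markov property, $P[\|X_{n+kl}\|\le1+2c]\ge p^kP[\|X_n\|\le2^k]$. Thus $g(2^k)\le Cp^{-k}$, and $H^X(u)\le g(1)+\sum_{k\ge0}\exp(-2^k\min u)g(2^{k+1})<\infty$.
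\end{proof}

\subsection{Lifetimes of killed chains}
Let $x_0\in\N$ and let $\theta:[x_0,\infty)\to[0,1]$ be nonincreasing. For $x,x+t\ge x_0$ put
\[\Theta(x):=\int_{x_0}^x\theta,\qquad h(x):=\int_x^\infty e^{\Theta(x)-\Theta(y)}dy,\qquad\Phi(x,t):=e^{\theta(x)t}-e^{\Theta(x+t)-\Theta(x)}.\]
Since $\Theta$ is concave, $\Phi\ge0$. Throughout, $j$ and $k$ in sums over levels are integers $\ge x_0$.

\begin{lemma}\label{tele}
Let $t_0\in\R$ and $c,\kappa\ge0$. There are numbers $\Phi_k$, measurable in $(t_0,\kappa)$, with $\sum_k\Phi_k\le C(c)e^\kappa(1+|t_0|)$ such that $\Phi(x,t)\le\Phi_k$ whenever $k\le x<k+1$, $x+t\ge x_0$, $|t-t_0|\le c$ and $\theta(x)t\le\kappa$.
\end{lemma}
\begin{proof}
Put $\theta:=\theta(x_0)$ to the left of $x_0$, and $b:=|t_0|+c+1$. We have $\Phi(x,t)\le e^{\theta(x)t}-e^{\theta(x+t)t}$. This is the integral of $|t|e^{st}$ over the $s$ between $\theta(x)$ and $\theta(x+t)$, and these $s$ satisfy $st\le\kappa$. So we may take
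\[\Phi_k:=be^c\int_{\theta(k+b)}^{\theta(k-b)}e^{st_0}\won_{st_0\le\kappa+c}\,ds.\]
Almost every $s$ lies in at most $2b+1$ of the intervals of integration, and the integral over $[0,1]$ is at most $e^{\kappa+c}/(1\vee|t_0|)$.
\end{proof}

Let $Q$ be the sub-Markov kernel of a killed chain $(\zeta_n)$ whose states $z$ have a {\em level} $\ell(z)\ge x_0$. Its expected lifetime is $L:=\sum_{n\ge0}Q^n1$. Assume that there is a random sequence $s_n\to\infty$ with which the chain can be coupled, for every starting point $z$, so that
\begin{equation}\label{drift}
\ell(\zeta_n)\ge\ell(z)+s_n\quad\text{as long as the chain is alive.}
\end{equation}

\begin{lemma}\label{life}
Let $V$ satisfy $1/2\le Ve^{-\Theta(\ell)}\le2$, and let $\eps_k\ge0$ be summable.

{\rm(a)} If $QV\le(1+\eps_k)V$ on $\{k\le\ell<k+1\}$ for all $k$, then $L\le C(\ell+h(\ell))$. The constant depends only on the law of $(s_n)$ and on an upper bound for $\sum_k\eps_k$.

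{\rm(b)} If $|QV-V|\le\eps_kV$ on $\{k\le\ell<k+1\}$ for all $k$ and
\begin{equation}\label{over}
\sup_z\sum_{k>\ell(z)}e^{-\Theta(k)}Q(V\won_{\ell\ge k})(z)<\infty,
\end{equation}
then $L(z)\ge h(\ell(z))/C$ whenever $\ell(z)$ is large enough.
\end{lemma}
\begin{proof}
Start the chain at $z$. Let $g_k$ be the expected number of visits to $\{k\le\ell<k+1\}$, and let $\nu_k$ be the first time at which the chain is alive at a level $\ge k$. Choose $n_0$ with $P[s_n\ge1\text{ for all }n\ge n_0]\ge1/2$. By (\ref{drift}) and the strong Markov property, the expected number of visits to a unit strip is at most $2n_0$ from any starting point. Hence
\begin{equation}\label{gk}
g_k\le2n_0P[\nu_k<\infty]\qquad\text{and}\qquad g_k\le2n_0P[\inf\nolimits_ns_n<k+1-\ell(z)].
\end{equation}
Put $I_k:=E[V(\zeta_{\nu_k});\nu_k<\infty]$, and let all functions vanish after the killing. The time spent below level $k$ has finite mean, and $V$ is bounded there. So Dynkin's formula gives
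\begin{equation}\label{dyn}
I_k-V(z)=E\Big[\sum_{n<\nu_k}(QV-V)(\zeta_n)\Big].
\end{equation}

(a) The first bound in (\ref{gk}) yields $e^{\Theta(j)}g_j\le4n_0I_j$. By (\ref{dyn}), $I_k\le V(z)+C\sum_{j<k}\eps_jI_j$. Gronwall's inequality gives $I_k\le CV(z)$, and so
\begin{equation}\label{green}
g_k\le Ce^{-\Theta(k)}V(z).
\end{equation}
Now sum the bound $g_k\le2n_0$ over $k\le\ell(z)$ and (\ref{green}) over $k>\ell(z)$.

(b) By (\ref{dyn}), $|I_k/V(z)-1|\le C\sum_j\eps_je^{\Theta(j)}g_j/V(z)$. The $j$-th term is at most $C\eps_j$ by (\ref{green}), and it tends to $0$ as $\ell(z)\to\infty$ by (\ref{gk}). Thus $I_k\ge V(z)/2$ for all $k$ if $\ell(z)$ is large. For $k>\ell(z)$ we also have $I_k\le\sum_nE[Q(V\won_{\ell\ge k})(\zeta_n);\ell(\zeta_n)<k]$. Multiplying by $e^{-\Theta(k)}$, summing over $k$ and using (\ref{over}) we get $V(z)\sum_{k>\ell(z)}e^{-\Theta(k)}\le CL(z)$.
\end{proof}

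\section{Arbitrary innovations}\label{arb}
We use the following assumptions.
\begin{itemize}
\item[(PO)] For some $K\in\N$, with positive probability all entries of $\Pi_K$ are positive.
\item[(CR)] $E[\ga_1^\eps\ln\Ga_1]<\infty$ for some $\eps>0$.
\item[(BR)] $E[(\Ga_1m_1)^\eps]<\infty$ for some $\eps>0$ and $r\in(0,1]$, where\\ $m_n:=1\vee\max_jE[|\xi_n^j|^{1+r}\mid\Psi_n]$.
\end{itemize}
For $d=1$, (PO) is void and (CR) is the moment condition stated after (\ref{scalar}). Under the hypotheses of \cite[Theorem 5]{Zer18}, (PO) holds and $\Ga_1$ is bounded, as is $m_1$ in the branching case. Define
\[\La_x(s):=\lim_{n\to\infty}\frac1n\ln E\big[\|\Pi_n\|^{-s};\,W_1,\dots,W_n\le x\big].\]
By Lemma \ref{op} in the appendix, for $x\ge x_0$ with $x_0$ large, $\La_x$ has a smallest positive zero $\theta(x)$, and $\theta$ is nonincreasing and tends to $0$. For $d=1$ this is the function in (\ref{scalar}).

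\begin{theorem}\label{main}{\bf (Arbitrary innovations)}
Assume {\rm(PO), (CR)} and $\la>0$. Then {\rm(XR)} and {\rm(MR)} are both equivalent to
\begin{equation}\tag{R$\theta$}
\sum_{n\ge x_0}\prod_{m=x_0}^ne^{-\theta(m)}=\infty.
\end{equation}
If {\rm(BR)} holds as well, then {\rm(ZR)} is also equivalent to {\rm(R$\theta$)}.
\end{theorem}
\begin{proof}
By monotonicity of $\theta$, condition (R$\theta$) does not depend on $x_0$ and is equivalent to $\int^\infty e^{-\Theta}=\infty$, that is, to $h\equiv\infty$.

We first group the steps so that directions stay away from the boundary of $\Delta$. By (PO) there is $c_0$ such that, with positive probability, the entries of $\Pi_K$ are positive and differ by factors of at most $c_0$. Call a block of $K$ steps with such a product {\em good}. Cut time into consecutive blocks of length $K$, and let $\tau=\tau_1<\tau_2<\dots$ be the ends of the good ones. Then $E[\tau]<\infty$, and for all $v\in\Delta$,
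\[v':=v\cdot\Pi_\tau\in\Delta_0:=\{v\in\Delta:\min v\ge1/(c_0d)\}.\]
Write $\si:=\si(v,\Pi_\tau)$ and $W^*:=\max_{i\le\tau}W_i$. When dealing with $X$ or $M$ we put $m_i:=1$, $r:=1$ and $D(x):=0$. Define
\[\Xi:=2c_0d\prod_{i\le\tau}\Ga_im_i,\qquad G:=e^{D(0)}\prod_{i\le\tau}\ga_i,\qquad J:=2\ln\Xi+D(0)\ge1,\]
where for $Z$ we put $D(x):=r^{-1}\ln(1+e^{-rx}\Xi)$. We claim that
\begin{equation}\label{mom}
E[G^aJ]<\infty\quad\text{for all small }a>0.
\end{equation}
Indeed, by (CR) and dominated convergence, $E[(\ga_1\cdots\ga_K)^a;\tau>K]<1$ and $E[(\ga_1\cdots\ga_K)^a\ln(\Ga_1\cdots\Ga_K)]<\infty$ for small $a$. For $X$ and $M$, (\ref{mom}) follows by summing over the values of $\tau$. For $Z$ we have $G^aJ\le C\,\Xi^{a(2+1/r)}$, and the same argument applies to $\Ga_im_i$ by (BR).

Fix such an $a\le1$, small enough for Lemma \ref{op}, and take $x_0$, $\mu$ and $f_x$ from that lemma. In particular $\theta\le a$. On $[x_0,\infty)\times\Delta_0$ let
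\[\ell(x,v):=x,\qquad V(x,v):=e^{\Theta(x)}f_x(v).\]
By Lemma \ref{op}, $e^{\theta(x)\si(v,\Pi_n)}f_x(v\cdot\Pi_n)\won_{W_1,\dots,W_n\le x}$ is a martingale. Up to time $\tau$ it is bounded by $2G^a$. Therefore
\begin{equation}\label{stop}
E\big[e^{\theta(x)\si}f_x(v');\,W^*\le x\big]=f_x(v).
\end{equation}
Most errors will be bounded by the random function
\[\eta(x):=G^a\Big(\mu([x-J,x+J])+\big(1\wedge e^{J-|x-W^*|}\big)+\big(1\wedge e^{J+x_0-rx}\big)\Big).\]
As $\mu$ is finite, $\sum_k\sup_{[k,k+1)}\eta\le CG^aJ$. Hence by (\ref{mom}),
\begin{equation}\label{eta}
\sum_k\sup_{k\le x<k+1}E[\eta(x)]<\infty.
\end{equation}
If $x+t\ge x_0$, $|t|\le J$ and $e^t\le G$, then Lemma \ref{op}(c) gives
\begin{equation}\label{cmp}
\big|e^{-\Theta(x)}V(x+t,v')-\big(e^{\theta(x)t}-\Phi(x,t)\big)f_x(v')\big|\le C\eta(x).
\end{equation}
Both kernels defined below move from $(x,v)$ to direction $v'$ and to a level $\ge x+\si$. By (\ref{basic}) they satisfy (\ref{drift}) with $s_n=S_{\tau_n}$. We write $u:=e^{-x}v$.

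\underline{(R$\theta$)$\Rightarrow$(XR), (MR), (ZR):}
Let $Q^-$ move from $(x,v)$ to $(x+\si,v')$ with weight, that is, conditional survival probability,
\[w^-:=\big(1-e^{J+W^*-x}\big)_+\won_{x+\si\ge x_0}.\]
Since $\tau\le\Ga_1\cdots\Ga_\tau$, we have $\sum_{i\le\tau}u\Pi_{i-1}Y_i\le e^{J+W^*-x}$. So $w^-\le\prod_{i\le\tau}\exp(-u\Pi_{i-1}Y_i)$, and the expected lifetime $L^-$ of $Q^-$ satisfies $L^-(x,v)\le H^X(u)$.

Next, $0\le\won_{W^*\le x}-w^-\le G^{-a}\eta(x)$, because $x+\si<x_0$ implies $x<x_0+J$. Together with (\ref{stop}) and (\ref{cmp}) for $t=\si$ this gives
\[e^{-\Theta(x)}|Q^-V-V|(x,v)\le CE[\eta(x)]+2E[\Phi(x,\si);x+\si\ge x_0].\]
By (\ref{basic}), $|\si-S_\tau|\le\ln(c_0d)$ for all $v\in\Delta_0$, and $\theta(x)\si\le a\ln G$. Apply Lemma \ref{tele} with $t_0=S_\tau$, $c=\ln(c_0d)$ and $\kappa=a\ln G$. It bounds the last term on the $k$-th strip by $2E[\Phi_k]$, where $\sum_kE[\Phi_k]\le CE[G^aJ]$. With (\ref{eta}) we obtain the first hypothesis of Lemma \ref{life}(b). Condition (\ref{over}) follows from
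\[e^{-\Theta(k)}Q^-(V\won_{\ell\ge k})(x,v)\le2E[e^{a(x+\si-k)}]\le2e^{-a(k-x)}E[G^a].\]
As $h\equiv\infty$, we get $H^X(u)=\infty$ for large $x$, and Lemma \ref{dual}(a) applies.

\underline{$\neg$(R$\theta$)$\Rightarrow\neg$(XR), $\neg$(MR), $\neg$(ZR):}
Let $U\in\{M,Z\}$, and let $u_n$ be as in the definition of $H^U$. We first show
\begin{equation}\label{low}
u_n\ge e^{-D(x)}u\Pi_n\qquad\text{for }n\le\tau.
\end{equation}
For $M$ this is an equality. For $Z$, fix the environment and let $B$ be the $n$-th generation descending from one individual of type $j$, with the environments used in the order $\Psi_n,\dots,\Psi_1$. For $t:=uB$ we have $[u_n]_j=-\ln E[e^{-t}\mid\Psi]$ and, by (\ref{basic}), $E[t\mid\Psi]=[u\Pi_n]_j\ge e^{-x}/(c_0d\,\Ga_1\cdots\Ga_n)$. Minkowski's inequality, applied in each generation, gives $E[t^{1+r}\mid\Psi]\le e^{-(1+r)x}m_1\cdots m_n$. Now (\ref{low}) follows from (\ref{lap}).

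For $\|y\|\ge1$, both choices of $\chi$ satisfy $\chi(u,y)\le2/(\|y\|\min u)$. If $W^*>x$, we use this at an index where $W^*$ is attained. By (\ref{low}) and (\ref{basic}) we obtain, in all cases,
\[\prod_{i\le\tau}\chi(u_{i-1},Y_i)\le w^+:=1\wedge e^{J+x-W^*},\qquad u_\tau\ge e^{-x'}v',\qquad x':=x_0\vee(x+\si+D(x)).\]
Let $Q^+$ move from $(x,v)$ to $(x',v')$ with weight $w^+$, and let $L^+$ be its expected lifetime. By the strong Markov property at $\tau$ and monotonicity in $u$,
\[\sum_{n\le N}H^U_n(u)\le E[\tau]+E\Big[w^+\sum_{n\le N-1}H^U_n(e^{-x'}v')\Big].\]
Induction on $N$ gives $H^U(u)\le E[\tau]L^+(x,v)$.

The increment $t:=x'-x$ satisfies $t\ge\si$, $|t|\le J$ and $e^t\le G$. Moreover,
\[0\le e^{\theta(x)t}-e^{\theta(x)\si}\le G^a\big(\won_{x+\si<x_0}+1\wedge D(x)\big)\le C\eta(x),\]
since $D(x)\le r^{-1}e^{J-rx}$. Also $G^aw^+\won_{W^*>x}\le\eta(x)$. Using (\ref{cmp}), $\Phi\ge0$ and (\ref{stop}), we conclude that
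\[e^{-\Theta(x)}Q^+V(x,v)\le f_x(v)+CE[\eta(x)].\]
By (\ref{eta}), Lemma \ref{life}(a) applies. As $h$ is finite, $H^U(e^{-x}v)<\infty$ for all $x\ge x_0$ and $v\in\Delta_0$. Lemma \ref{dual}(b) completes the proof.
\end{proof}

Taking logarithms we obtain the following.

\begin{cor}{\bf (General random exchange process)}
Let $(T_n,W_n)$ be i.i.d., with $W_1$ unbounded above, $E[|T_1|]<\infty$, $E[T_1]>0$ and $E[e^{\eps T_1}]<\infty$ for some $\eps>0$. Then $R$ is recurrent iff {\rm(R$\theta$)} holds for the positive root of $E[e^{\theta(x)T_1};W_1\le x]=1$.
\end{cor}

\subsection{When the Lyapunov exponent suffices}
The next statement contains Zerner's theorem, and it extends (\ref{abi}) to matrices satisfying (PO) and (CR).

\begin{cor}\label{when}
Assume {\rm(PO), (CR)} and $\la>0$. Then {\rm(R$\theta$)} and {\rm(RR)} are equivalent in each of the following cases.
\begin{itemize}
\item[(a)] $\limsup_xx\bar F(x)<\la$ (both hold), or $\liminf_xx\bar F(x)>\la$ (both fail).
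\item[(b)] $E[\Ga_1^\eps]<\infty$ for some $\eps>0$, and $\int_0^\infty\bar F(x)E[\ln\Ga_1;W_1>x]\,dx<\infty$.
\end{itemize}
If $E[\Ga_1^\eps]<\infty$, then {\rm(b)} holds whenever $\bar F(x)=O(x^{-\beta})$ with $\beta>1/2$. If in addition $\Ga_1$ is bounded or independent of $Y_1$, then $\int_0^\infty\bar F^2<\infty$ suffices.
\end{cor}
\begin{proof}
By monotonicity of $F$, (RR) is equivalent to (R$\theta$) with $\theta$ replaced by $\theta_0:=-(\ln F)/\la=\bar F/\la+O(\bar F^2)$. Case (a) follows from $\theta\sim\bar F/\la$, see Lemma \ref{op}(c). In case (b), integrate the bound of Lemma \ref{op}(b) over $s\in[0,\theta(x)]$. Since $\ln\Ga_1\ge1$, this gives $|\la\theta(x)-\bar F(x)|\le C\bar F(x)E[\ln\Ga_1;W_1>x]$. So $\theta-\theta_0$ is integrable. The claim about $\beta$ follows from H\"older's inequality, and the last claim is clear.
\end{proof}

Now let innovations and coefficients be independent. Then $\La_x=\La+\ln F(x)$, where $\La:=\La_\infty$. We compare $X$ with a second process $\tilde X$, of any dimension, with the same $F$ and with coefficients leading to $\tilde\La$.

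\begin{theorem}\label{sharp}{\bf (Sharpness)}
Let both coefficient sequences satisfy the assumptions of Theorem \ref{main}. Suppose that $\La(s)-\tilde\La(s)\sim cs^j$ as $s\downarrow0$, where $c>0$ and $j\ge1$.
\begin{itemize}
\item[(a)] If $\int^\infty\bar F^j<\infty$, then $X$ and $\tilde X$ are both recurrent or both transient.
\item[(b)] Let $\psi$ be continuous and strictly decreasing to $0$, with $x\psi(x)\to\infty$ and $\int^\infty\psi^j=\infty$. Then there is an $F$ with $\bar F(x)\le\psi(x)$ for large $x$ such that $X$ is recurrent and $\tilde X$ is transient.
\end{itemize}
\end{theorem}
\begin{proof}
For small $q$ let $\vartheta(q):=\La^{-1}(-\ln(1-q))$, so that $\theta=\vartheta(\bar F)$. Define $\tilde\vartheta$, $\tilde\theta$ and $\tilde\Theta$ accordingly. By Lemma \ref{op}, $\La'$ and $\tilde\La'$ are bounded away from $0$ and $\infty$ near $0$. Hence $\tilde\vartheta(q)\asymp q$ and $\tilde\vartheta(q)-\vartheta(q)\asymp q^j$ on some interval $(0,q_0]$. This proves (a).

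For (b) let $g:=\tilde\vartheta\circ\psi$. Choose $a_1$ with $\psi(a_1)\le q_0$ and $g(x)\ge2/x$ for $x\ge a_1$. We construct a nonincreasing $\tilde\theta\le g$ on $[a_1,\infty)$, and define $\bar F$ there by $\tilde\theta=\tilde\vartheta(\bar F)$. The primitives $\Theta,\tilde\Theta$ start at $a_1$.

Given $a_k$, put $\tilde\theta:=g$ on $[a_k,b_k)$, where $b_k>a_k$ is so large that
\[\tilde\Theta(b_k)-\Theta(b_k)\ge k\qquad\text{and}\qquad g_k:=2^ke^{-\tilde\Theta(b_k)}\le1/b_k.\]
This is possible because $\int^\infty\psi^j=\infty$ and $g(x)\ge2/x$. Define $a_{k+1}$ by $g(a_{k+1})=g_k$, and put $\tilde\theta:=g_k$ on $[b_k,a_{k+1})$. Note that $a_{k+1}\ge2/g_k\ge2b_k$, so that $a_{k+1}-b_k\ge a_{k+1}/2\ge1/g_k$. Consequently
\[\int_{b_k}^{a_{k+1}}e^{-\tilde\Theta}\le2^{-k},\qquad\int_{a_{k+1}}^{b_{k+1}}e^{-\tilde\Theta}\le a_{k+1}e^{-\tilde\Theta(a_{k+1})}\le2^{-k}g_ka_{k+1}e^{-g_ka_{k+1}/2}\le2^{-k}.\]
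On the other hand, $\Theta\le\tilde\Theta(b_k)+1-k$ on $[b_k,b_k+1/g_k]$. So the integral of $e^{-\Theta}$ over this interval is at least $e^{k-1}2^{-k}$. The claim follows from Theorem \ref{main}.
\end{proof}

\begin{remark}{\rm
Let $d=1$, let $A_1$ be nonconstant with $E[\Ga_1^\eps]<\infty$, and let $\tilde A_1=e^{-\la}$. Then $j=2$, and $\tilde X$ is recurrent iff (RR) holds. So for every $\psi$ as in (b) with $\int^\infty\psi^2=\infty$, for instance $\psi(x)=(x\ln x)^{-1/2}$, there is an $F$ with $\bar F\le\psi$ at infinity for which (RR) fails although $X$ is recurrent. Thus \cite[Theorem 5]{Zer18} is false without (REG), even if $A_1$ takes only two values.

More generally, let $\ln A_1$ and $\ln\tilde A_1$ have different laws with two-sided exponential moments. Then $\La$ and $\tilde\La$ are distinct analytic functions near $0$, so (b) applies, possibly after exchanging the two. Within this class, the innovation laws that make $X$ recurrent therefore determine the law of $A_1$.}
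\end{remark}

\section{Heavy-tailed coefficients}\label{hea}
In this section $d=1$, and $T:=-\ln A_1$ is only assumed to be integrable, with mean $\la>0$. Let $\la(x):=E[(-x)\vee(T\wedge x)]$ be the truncated mean. Fix $x_*\ge1$ with $\la(x)\ge\la/2$ for $x\ge x_*$, and set
\[h_*(x):=\int_x^\infty\exp\Big(-\int_x^y\frac{\bar F(t)}{\la(t)}\,dt\Big)dy\in(0,\infty],\qquad x\ge x_*.\]

\begin{theorem}\label{heavy}{\bf (Integrable $\ln A_1$)}
Let $Y_1$ be independent of $A_1$, and assume $\limsup_xx\bar F(x)<\infty$. Then {\rm(XR)} and {\rm(MR)} are both equivalent to
\begin{equation}\tag{RH}
E[h_*(x_*\vee T)]=\infty.
\end{equation}
If $Y_1$ is independent of $\Psi_1$ and a.s.\ $E[\xi_1^2\mid\Psi_1]\le c(A_1+A_1^2)$ for some constant $c$, then {\rm(ZR)} is also equivalent to {\rm(RH)}.
\end{theorem}
\begin{proof}
For $U\in\{X,M,Z\}$ let $q(x):=1-E[\chi(e^{-x},Y_1)]$. For $M$ this is $\bar F$. For $X$ and $Z$ it is the tail of $\ln Y_1$, respectively $\ln\lfloor Y_1\rfloor$, plus an independent Gumbel variable. In each case $q$ is positive and nonincreasing, $q(x)\le C/x$, and $\int_0^\infty|q-\bar F|<\infty$. In this proof we define $\theta(x)>0$, for large $x$, by
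\begin{equation}\label{root}
(1-q(x))\,E[e^{\theta(x)T};T\le x]=1.
\end{equation}
Once $E[T;T\le x]\ge\la/2$, convexity shows that this root exists and is unique. It is nonincreasing in $x$. From $e^y\ge1+y$ we get $\theta(x)\le C(q(x)+P[T>x])\le\kappa/x$ for some constant $\kappa$. Expanding the exponential on $\{|T|\le x\}$ then gives
\[q(x)=\theta(x)\la(x)+O\big(x^{-2}+E[1\wedge T^2/x^2]\big).\]
The error term is integrable at infinity, since $\int_0^\infty E[1\wedge T^2/x^2]\,dx=2E[|T|]$. Hence the function $h$ associated with $\theta$ satisfies $h\asymp h_*$ at infinity. Moreover, $\theta(x)\le\kappa/x$ implies
\begin{equation}\label{doub}
h(x)\ge x/C\qquad\text{and}\qquad h(y)\asymp h(x)\quad\text{for }x\le y\le3x.
\end{equation}
So (RH) is equivalent to $E[h(x_0\vee T)]=\infty$ for any large $x_0\in\N$. We use Lemma \ref{life} on $[x_0,\infty)$ with $\ell(x)=x$, $V=e^\Theta$ and $s_n=S_n$.

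\underline{(RH)$\Rightarrow$(XR), (MR), (ZR):}
Take $U=X$. Let $Q^-$ move from $x$ to $x+T$ with weight $(1-q(x))\won_{T\le x,\ x+T\ge x_0}$. Its expected lifetime is at most $H^X(e^{-x})$. By (\ref{root}),
\[0\le1-\frac{Q^-V(x)}{V(x)}\le P[x+T<x_0]+E[\Phi(x,T);\,T\le x,\ x+T\ge x_0].\]
The suprema of the right-hand side over unit strips are summable, by $E[|T|]<\infty$ and Lemma \ref{tele} with $t_0=T$. For $k>x$ we have $Q^-(V\won_{\ell\ge k})(x)\le V(2x)P[T\ge k-x]$ and $V(2x)\le2^\kappa e^{\Theta(k)}$, which gives (\ref{over}). Thus $H^X(e^{-x})\ge h(x)/C$ for all $x\ge x_1$, say. Conditioning on the first step and using (\ref{doub}), we find
\[H^X(e^{-x_1})\ge(1-q(x_1))E[h(x_1+T);T\ge0]/C=\infty.\]
Lemma \ref{dual}(a) applies.

\underline{$\neg$(RH)$\Rightarrow\neg$(XR), $\neg$(MR), $\neg$(ZR):}
Take $U\in\{M,Z\}$, with $c:=0$ for $M$. No constant below depends on $x_0$. Put $y:=x_0\vee(x+T)$ and $D:=c(e^{-x}+e^{-y})$, so that $D\le1$ if $x_0$ is large. By (\ref{lap}) with $r=1$,
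\[1/\phi_1(e^{-x})\le e^{x+T}+c(e^T+1)\le e^{y+D}.\]
Let $Q^+$ move from $x$ to $y+D$ with weight $(1-q(x))\won_{T\le x}$. By (\ref{root}), concavity of $\Theta$ and $\theta(x)\le\kappa/x$,
\[Q^+V(x)/V(x)\le1+P[x+T<x_0]+CE[D].\]
These errors are nonincreasing in $x$, and their sum over the integers $x\ge x_0$ is at most $C(1+E[|T|])$. By Lemma \ref{life}(a) and (\ref{doub}), the expected lifetime of $Q^+$ satisfies $L^+\le C_1h$.

Let $K_n(x):=\sum_{i<n}H_i^U(e^{-x})$. Fix $N$ and put $b:=\sup_{x\ge x_0}K_N(x)/h(x)<\infty$. By (\ref{doub}),
\[\beta:=\sup_{x\ge x_0}E[h(x+T+D);T>x]\le CE[h(T);T>x_0].\]
Since (RH) fails, we can choose $x_0$ so large that $C_1\beta\le1/2$. Conditioning on the first step and using the monotonicity of $K_{n-1}$, we get $K_n\le1+b\beta+Q^+K_{n-1}$ for $n\le N$. Therefore $K_N\le(1+b\beta)L^+\le C_1(1+b\beta)h$, whence $b\le2C_1$. Letting $N\to\infty$ shows $H^U(e^{-x})\le2C_1h(x)<\infty$ for all $x\ge x_0$. Lemma \ref{dual}(b) completes the proof.
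\end{proof}

\subsection{An application to the boundary case}
For constant coefficients and tails as in (\ref{bert}) below, the transition occurs at $\alpha=\la$; see \cite{Zer18} and \cite[Section 3]{ABI17}. Heavy-tailed coefficients can remove the transient phase altogether.

\begin{cor}
In the setting of Theorem \ref{heavy} let, for some $\alpha\in\R$ and all large $x$,
\begin{equation}\label{bert}
\bar F(x)=\frac\la x+\frac\alpha{x\ln x}.
\end{equation}
If $\alpha\le\la$ or $E[T_+\ln_+T_+]=\infty$, then $X$ is recurrent. If $\alpha>\la$ and $E[|T|\ln_+|T|]<\infty$, then $X$ is transient.
\end{cor}
\begin{proof}
In the second case $\int^\infty|\la(x)-\la|\,dx/x<\infty$. So $h_*(x)\asymp x\ln x$ at infinity, and (RH) fails.

For the first case let $N(x):=E[T;T>x]$. From $\la(x)\ge\la-N(x)$ we get, for large $x$,
\begin{equation}\label{bb}
\frac{\bar F(x)}{\la(x)}\le\frac1x+\frac\alpha{\la x\ln x}+\frac{CN(x)}x.
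\end{equation}
If $E[T_+\ln_+T_+]<\infty$, then the last term is integrable, and $\alpha\le\la$ gives $h_*\equiv\infty$. It remains to show that the failure of (RH) implies $E[T_+\ln_+T_+]<\infty$. The function $\omega(x):=\min\{\ln x,1/N(x)\}$ is nondecreasing. Restricting the integral that defines $h_*(x)$ to $[x,xe^{\omega(x)}]$ and using (\ref{bb}) shows $h_*(x)\ge x\omega(x)/C$. So if (RH) fails, then $N(x)\omega(x)\le E[T\omega(T);T>x]\to0$. This forces $\omega(x)=\ln x$ for large $x$, and hence $E[T_+\ln_+T_+]<\infty$.
\end{proof}

\section*{Appendix. Transfer operators}
The following lemma is an instance of the perturbation method for transfer operators, see \cite{HH01}. We prove it because we need the dependence on $x$ under the weak condition (CR).

\begin{lemma}\label{op}
Assume {\rm(PO), (CR)} and $\la>0$. For every sufficiently small $a>0$ there are $x_0\in\N$, a finite measure $\mu$ on $\R$ and, for $s\in[0,a]$ and $x\in[x_0,\infty]$, numbers $\vr(s,x)>0$ and functions $f_{s,x}:\Delta\to[1/2,2]$ with the following properties.
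\begin{itemize}
\item[(a)] $E[e^{s\si(v,A_1)}f_{s,x}(v\cdot A_1);W_1\le x]=\vr(s,x)f_{s,x}(v)$ for all $v\in\Delta$. Moreover, $\La_x(s)=\ln\vr(s,x)$ and $\vr(0,x)=F(x)$.
\item[(b)] $\partial_s\vr(s,x)$ is continuous in $s$, lies in $[\la/2,2\la]$, and tends to $\la$ as $(s,x)\to(0,\infty)$. If $E[\Ga_1^\eps]<\infty$ for some $\eps>0$, then
\[|\partial_s\vr(s,x)-\la|\le C\big(s+E[\ln\Ga_1;W_1>x]\big).\]
\item[(c)] For $x_0\le x<\infty$ there is a unique $\theta(x)\in(0,a)$ with $\vr(\theta(x),x)=1$. It is nonincreasing in $x$, and $\theta(x)\sim\bar F(x)/\la$. The functions $f_x:=f_{\theta(x),x}$ satisfy $\sup_\Delta|f_x-f_y|\le C\mu((x,y])$ for $x<y$.
\end{itemize}
\end{lemma}
\begin{proof}
For $v,w\in\Delta$ let $d_H(v,w):=\ln\max_{i,j}(v_iw_j/v_jw_i)$ and $\delta:=\tanh(d_H/2)$. We use the following facts from \cite[Section 10]{Hen97}. The function $\delta$ is a metric. For a nonnegative matrix $A$ without zero rows or columns, the map $v\mapsto v\cdot A$ has $\delta$-Lipschitz constant at most $1$. The constant is less than $1$ if all entries of $A$ are positive.

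Let $\mathcal B$ be the Banach space of $\delta$-Lipschitz functions with norm $\|f\|_{\mathcal B}:=\sup|f|+\Lip f$, and abbreviate $\si:=\si(\cdot,A_1)$. We have $|\si(v)-\si(w)|\le d_H(v,w)\wedge2\ln\Ga_1$. Considering $\delta\le1/2$ and $\delta>1/2$ separately gives $\Lip\si\le4\ln\Ga_1$. Since $-\ln\Ga_1\le\si\le\ln\ga_1$, it follows that
\[\|e^{s\si}\|_{\mathcal B}+\|\si e^{s\si}\|_{\mathcal B}\le C\ga_1^\eps\ln\Ga_1\qquad\text{for }0\le s\le\eps/2.\]
Define $\cP_{s,x}f(v):=E[e^{s\si(v)}f(v\cdot A_1);W_1\le x]$ and $\mu:=E[\ga_1^\eps\ln\Ga_1;W_1\in\cdot\,]$. By (CR) and dominated convergence, $s\mapsto\cP_{s,x}$ is continuously differentiable in operator norm. As $(s,x)\to(0,\infty)$, the operators $\cP_{s,x}$ and $\partial_s\cP_{s,x}$ converge in norm to their values $\cP$ and $\cP'$ at $(0,\infty)$. Furthermore,
\begin{equation}\label{lip}
\|\cP_{s,x}-\cP_{t,y}\|\le C\big(|s-t|+\mu((x,y])\big)\qquad\text{for }x\le y.
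\end{equation}

By (PO), $\Lip\cP^nf\le Cc^n\Lip f$ for some $c<1$. The intervals $[\inf\cP^nf,\sup\cP^nf]$ are nested. So $\cP^nf$ converges to a constant $\pi(f)$, and $\|\cP^nf-\pi(f)\|_{\mathcal B}\le Cc^n\|f\|_{\mathcal B}$. In particular $\cP-I$ is invertible on $\ker\pi$. Apply the implicit function theorem to $(\mathcal Q,\vr,g)\mapsto\mathcal Q(1+g)-\vr(1+g)$, with $g\in\ker\pi$, at the point $(\cP,1,0)$. For operators $\mathcal Q$ in a ball around $\cP$ it yields an eigenvalue $\vr(\mathcal Q)$ and an eigenfunction $f(\mathcal Q)$, both smooth in $\mathcal Q$. The derivative of $\vr$ at $\cP$ is $\mathcal H\mapsto\pi(\mathcal H1)$. After shrinking the ball we may assume that $1/2\le f(\mathcal Q)\le2$, and that $\vr$, its derivative and $f$ are Lipschitz on it.

For small $a$ and large $x_0$ we put $\vr(s,x):=\vr(\cP_{s,x})$ and $f_{s,x}:=f(\cP_{s,x})$. By positivity, $\cP_{s,x}^n1\asymp\vr(s,x)^n$. Together with (\ref{basic}) this proves (a), and it shows that $\vr(s,x)$ is nondecreasing in $x$.

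For fixed $v$ we have $\sum_{i<n}\cP^i\cP'1(v)=E[\si(v,\Pi_n)]=E[S_n]+O(1)$. Since $E[S_n]/n\to\la$ by the subadditive ergodic theorem, $\pi(\cP'1)=\la$. The chain rule gives the first part of (b). If $E[\Ga_1^\eps]<\infty$, then $\partial_s^2\cP_{s,x}$ is bounded for small $s$. Hence $\|\cP_{s,x}-\cP\|+\|\partial_s\cP_{s,x}-\cP'\|\le C(s+E[\ln\Ga_1;W_1>x])$, which gives the second part.

Finally, enlarge $x_0$ so that $\bar F(x_0)<a\la/2$. Since $\vr(0,x)=1-\bar F(x)<1$, part (b) yields the existence, uniqueness and asymptotics of $\theta(x)$. It is nonincreasing because $\vr$ is nondecreasing in $x$. For $x<y$, (b) and (\ref{lip}) give
\[\frac\la2\big(\theta(x)-\theta(y)\big)\le\vr(\theta(y),y)-\vr(\theta(y),x)\le C\mu((x,y]).\]
A second application of (\ref{lip}) bounds $f_x-f_y$.
\end{proof}

\end{document}
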